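\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title[Strong diamagnetism beyond the disk]
{Strong diamagnetism at every field strength:\\
nearly circular domains, sharp corners and the ball}
\author{Claude}
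\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(b)$ be the lowest eigenvalue of the magnetic Neumann Laplacian with
a constant field $b>0$. L\'ena and Sundqvist recently proved that $\lambda$ is
strictly increasing on $(0,+\infty)$ when the domain is a disk. We prove the same
for every star-shaped Lipschitz domain whose radial function has a small
logarithmic derivative, for every bounded convex planar domain with a
sufficiently sharp corner, and for the ball in $\R^3$. The first class contains
all convex domains close to a disk, such as regular polygons with many sides.

For an arbitrary bounded convex planar domain we prove the differential
inequality $\lambda'(b)\geq2\lambda(b)/b-1$, and we show that $\lambda'(b)>0$
also when $\lambda(b)/b$ is at most an absolute constant $c_0$. Monotonicity for
general convex domains is thereby reduced to the range
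$c_0<\lambda(b)/b\leq1/2$, where it remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The magnetic Neumann Laplacian}

Let $\Omega$ be a bounded Lipschitz domain in $\R^2$ or $\R^3$. We put
$\A=\frac12(-x_2,x_1)$ in the plane and $\A=\frac12(-x_2,x_1,0)$ in space. For
$b\geq0$, the magnetic Neumann Laplacian $H_b$ is the operator in $L^2(\Omega)$
defined by the form
\[
 q_b[u]=\int_\Omega\abs{Du}^2\dd x,
 \qquad D=\nabla+ib\A,\qquad u\in H^1(\Omega).
\]
Its lowest eigenvalue is denoted by $\lambda(b)$, or by $\lambda(\Omega,b)$. This
is a continuous function of $b$ with one-sided derivatives everywhere.
\emph{Throughout the paper, $\lambda'(b)$ is the right derivative.} If it is
positive on an interval, then $\lambda$ is strictly increasing there.

The question whether $\lambda$ increases, known as strong diamagnetism, has
mostly been studied for large $b$. In that regime the answer is positive for
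smooth planar domains, by Fournais and Helffer~\cite{FH07}, and for the ball, by
Fournais and Persson~\cite{FP}. Domains with corners were treated by
Bonnaillie-No\"el and Fournais~\cite{BF}, under a spectral assumption that
Kachmar and Sundqvist have since verified for convex corners~\cite{KS}. These
results rest on strong-field asymptotics, and they hold above a threshold that
depends on the domain. For the unit disk $\D$ the leading term is
\begin{equation}\label{eq:de-gennes}
 \lim_{b\to\infty}\frac{\lambda(\D,b)}b=\Theta_0,
 \qquad 0.59<\Theta_0<0.6,
\end{equation}
where $\Theta_0$ is the de Gennes constant; see~\cite[Proposition~8.3.1]{FH10}
and~\cite[Theorem~1.1]{BN}.

Monotonicity on the whole half-line is a more delicate matter, and it can fail
in a domain with a hole~\cite{FS}. For the disk it was conjectured by Helffer and
L\'ena~\cite{HL} and proved by L\'ena and Sundqvist.

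\begin{theorem}[{L\'ena--Sundqvist~\cite[Theorem~1.2]{LS}}]\label{thm:LS}
The function $b\mapsto\lambda(\D,b)$ is strictly increasing on $(0,+\infty)$.
\end{theorem}

Their proof uses Kummer functions and the description in~\cite{HL} of the
crossings of the angular-momentum branches. They ask whether the conclusion holds
for all smooth simply connected domains, or at least for convex
ones~\cite[Section~1.5]{LS}. We know of no earlier result of this kind for a
bounded planar domain other than the disk, or for the ball.

\subsection{Main results}

We first show that Theorem~\ref{thm:LS} requires neither symmetry, nor
convexity, nor a smooth boundary.

\begin{theorem}\label{thm:main}
There are absolute constants $\eps_0,c>0$ with the following property. Let $R$ be
a positive, $2\pi$-periodic Lipschitz function with $\abs{R'}\leq\eps_0R$ almost
everywhere, and let $\Omega=\{re^{i\theta}\colon0\leq r<R(\theta)\}$. Then
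\[
 \lambda'(\Omega,b)\geq c\min\{1,b\abs\Omega\}\qquad\text{for every }b>0.
\]
In particular, $\lambda(\Omega,\cdot)$ is strictly increasing on $(0,+\infty)$.
\end{theorem}

The hypothesis holds for every convex $\Omega$ with
$\D\subset\Omega\subset(1+\eps_0^2)^{1/2}\D$. Indeed, the tangent lines of such
a domain are at distance $R^2/(R^2+R'^2)^{1/2}\geq1$ from the origin, so that
$(R'/R)^2\leq R^2-1$. Theorem~\ref{thm:main} thus covers ellipses of small
eccentricity and all but finitely many regular polygons.

The second result removes the large-field restriction in the theorem of Fournais
and Persson.

\begin{theorem}\label{thm:ball}
If $\Omega$ is a ball in $\R^3$, then $\lambda'(b)>0$ for every $b>0$.
\end{theorem}

The third result applies to all convex planar domains.

\begin{theorem}\label{thm:convex}
There are absolute constants $c_0,c_1>0$ such that, for every bounded convex
domain $\Omega\subset\R^2$ and every $b>0$,
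\begin{equation}\label{eq:high}
 \lambda'(b)\geq\frac{2\lambda(b)}b-1,
\end{equation}
and
\begin{equation}\label{eq:low}
 \lambda'(b)\geq c_1\frac{\lambda(b)}b>0
 \qquad\text{whenever}\qquad\frac{\lambda(b)}b\leq c_0.
\end{equation}
In particular, $\lambda'(b)>0$ unless $c_0<\lambda(b)/b\leq1/2$.
\end{theorem}

A sharp corner keeps $\lambda(b)/b$ small for all $b$. This gives a second class
of planar domains, far from the disk, on which monotonicity is global.

\begin{corollary}\label{cor:corner}
Let $\Omega\subset\R^2$ be a bounded convex domain with a corner of opening
$\alpha\leq c_0/48$. Then $b\lambda'(b)\geq c_1\lambda(b)>0$ for every $b>0$.
\end{corollary}

As in~\cite{LS}, global monotonicity determines the local third critical field of
Ginzburg--Landau theory for every value of the parameter $\kappa$.

\begin{corollary}
Let $\Omega$ be as in Theorem~\ref{thm:main}, Theorem~\ref{thm:ball} or
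Corollary~\ref{cor:corner}. For each $\kappa>0$ there is a unique $H>0$ with
$\lambda(\kappa H)=\kappa^2$.
\end{corollary}

\begin{proof}
The function $\lambda$ is continuous and strictly increasing, and $\lambda(0)=0$.
It is unbounded: this follows from the stated derivative bounds in the planar
cases, and from the asymptotics of~\cite{FP} for the ball.
\end{proof}

\subsection{Strategy and organization}

The idea is to read off $\lambda'$ from the energy of a trial state at the
\emph{same} field strength. If $u$ is a suitable normalized ground state and
$z=x_1+ix_2$, then $q_b[zu]-\lambda\norm{zu}^2=2+2\lambda'$. Since the left-hand
side is nonnegative, $\lambda'\geq-1$ on any domain. On a convex domain we improve
this to~\eqref{eq:high} by using the trial state $zu+b^{-1}(D_1+iD_2)u$, whose
energy is controlled by a Bochner identity.

The ingredients have a history. Coordinate multiples of a ground state are the
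trial states of Payne, P\'olya and Weinberger~\cite{PPW}. Derivatives of
eigenfunctions were used on convex domains by Payne~\cite{Payne} and, for
magnetic Dirichlet eigenfunctions, by Lotoreichik~\cite{Lot}. A magnetic Bochner
formula appears in~\cite{ELMP}, and the boundary term is the classical one
of~\cite[Section~3.1]{Gri}. The operator $bz+D_1+iD_2$ is a complex generator of
magnetic translations; in the disk it is, up to sign, the formal adjoint of the
intertwining operator of~\cite{LS}.

Section~\ref{sec:prelim} contains some general identities, and
Section~\ref{sec:high} proves~\eqref{eq:high}. Section~\ref{sec:low}
proves~\eqref{eq:low} and Corollary~\ref{cor:corner}, in the gauge given by the
torsion function, as in~\cite{FH19,CLPS}. In Section~\ref{sec:round} an
uncertainty inequality shows that, in a disk or a ball, $\lambda'\leq0$ would
force $\lambda>b/2$. Together with~\eqref{eq:high} this gives a short proof of
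Theorem~\ref{thm:LS}, independent of~\cite{HL,LS}, and a refinement gives
Theorem~\ref{thm:ball}. Section~\ref{sec:near} proves Theorem~\ref{thm:main}. The
point there is that the proof of~\eqref{eq:high} tolerates a rough perturbation
of the metric, uniformly as $b\to\infty$.

\subsection{Further questions}

We do not settle the question of L\'ena and Sundqvist for all convex domains. The
missing range is $c_0<\lambda(b)/b\leq1/2$. By~\eqref{eq:high}, it would suffice
to extend Lemma~\ref{lem:half} below from the disk to convex planar domains. The
constant $c_0$ can be computed from our proof, but it is very small. We have no
value for $\eps_0$, because one step in Section~\ref{sec:near} uses compactness.
The question for general simply connected domains also remains open.

\section{Ground-state identities}\label{sec:prelim}

Inner products are antilinear in the first argument, and $\norm\cdot$ is the norm
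of $L^2(\Omega)$. The letter $C$ stands for absolute constants. We have
$[D_1,D_2]=ib$, and in three dimensions $D_3=\partial_3$ commutes with $D_1$ and
$D_2$.

\subsection{The derivative in the field strength}

The current of $v\in H^1(\Omega)$ is $\jj_v=\im(\overline vDv)$, and
$\partial_bq_b[v]=2\int\A\cdot\jj_v$. By analytic perturbation
theory~\cite[Chapter~VII]{Kato},
\begin{equation}\label{eq:FH}
 \lambda'(b)=\min_u\ 2\int_\Omega\A\cdot\jj_u\dd x,
\end{equation}
where $u$ runs over the normalized ground states. We call $u$ \emph{extremal} if
it attains this minimum. A dilation gives
\begin{equation}\label{eq:scaling}
 \lambda(\Omega,b)=b\,\lambda(\sqrt b\,\Omega,1),\qquad
 \lambda'(\Omega,b)=\lambda'(\sqrt b\,\Omega,1).
\end{equation}
We can therefore usually take $b=1$, and we then write $q$, $H$, $\lambda$ and
$\lambda'$ without reference to $b$.

\subsection{Multiples of a ground state}

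The form $Q[v]=q_b[v]-\lambda(b)\norm v^2$ is nonnegative on $H^1(\Omega)$. We
write $Q(\cdot,\cdot)$ for the corresponding sesquilinear form.

\begin{lemma}\label{lem:multiples}
Let $u$ be a ground state, let $h$ be a complex Lipschitz function, and let
$v\in H^1(\Omega)$. Then
\begin{align}
 Q(hu,v)&=\int_\Omega\overline{\nabla h}\cdot
   \bigl(\overline u\,Dv-v\,\overline{Du}\bigr)\dd x,\label{eq:huv}\\
 Q[hu]&=\int_\Omega\abs{\nabla h}^2\abs u^2\dd x
   +2\int_\Omega\im(\overline h\nabla h)\cdot\jj_u\dd x,\label{eq:huhu}
\end{align}
and $\int_\Omega\nabla h\cdot\jj_u\dd x=0$.
\end{lemma}

\begin{proof}
Subtracting the equation $Q(u,\overline hv)=0$ from $Q(hu,v)$
gives~\eqref{eq:huv}. For~\eqref{eq:huhu}, put $v=hu$ and take the real part. For
the last assertion, put $v=u$.
\end{proof}

\subsection{The curl of the current}

For $v\in H^1(\Omega)$, the commutation relation gives
\begin{equation}\label{eq:curl}
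 \partial_1(\jj_v)_2-\partial_2(\jj_v)_1
 =b\abs v^2+2\im\bigl(\overline{D_1v}\,D_2v\bigr)
\end{equation}
in the sense of distributions. We denote the integral of this function by
\[
 J[v]=b\norm v^2+2\im\ip{D_1v,D_2v}.
\]
In the plane, let $\phi\geq0$ be a Lipschitz function vanishing on
$\partial\Omega$, and put $\nabla^\perp\phi=(\partial_2\phi,-\partial_1\phi)$.
Multiplying~\eqref{eq:curl} by $\phi$ and integrating by parts, we obtain
\begin{equation}\label{eq:current-lower}
 \int_\Omega\nabla^\perp\phi\cdot\jj_v\dd x
 \geq\int_\Omega\phi\bigl(b\abs v^2-\abs{Dv}^2\bigr)\dd x .
\end{equation}

\section{A differential inequality on convex domains}\label{sec:high}

In the two lemmas of this section, $b=1$ and $\Omega$ is smooth. We let $\nn$ be
the outward unit normal, and we call $w$ \emph{admissible} if
$w\in C^\infty(\overline\Omega)$ and $\nn\cdot Dw=0$ on $\partial\Omega$. Finite
linear combinations of eigenfunctions are admissible. For such $w$, put
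\[
 \cC[w]=\int_{\partial\Omega}\mathrm{II}(\overline{Dw},Dw)\dd S,
\]
where $\mathrm{II}$ is the second fundamental form, with the sign for which
$\cC[w]\geq0$ on convex domains.

\subsection{A Bochner identity}

\begin{lemma}\label{lem:bochner}
In dimensions two and three, every admissible $w$ satisfies
\[
 \sum_kq[D_kw]=\norm{Hw}^2+2\norm w^2-J[w]-\cC[w].
\]
\end{lemma}

\begin{proof}
Write $\xi_k=D_kw$, and define a real vector field $X$ by
\[
 X_l=\re\sum_k\bigl(\overline{\xi_k}\,D_k\xi_l-\overline{\xi_l}\,D_k\xi_k\bigr).
\]
Then
\[
 \operatorname{div}X
 =\re\sum_{k,l}\overline{D_l\xi_k}\,D_k\xi_l-\abs{Hw}^2
  +\re\sum_{k,l}\overline{\xi_k}\,[D_l,D_k]\xi_l .
\]
The first sum equals
\[
 \sum_{k,l}\abs{D_l\xi_k}^2-\sum_{k<l}\abs{D_k\xi_l-D_l\xi_k}^2
 =\sum_k\abs{D\xi_k}^2-\abs w^2 .
\]
The last sum equals $2\im(\overline{\xi_1}\xi_2)$, whose integral is
$J[w]-\norm w^2$. On the boundary, $\xi$ is tangential. Differentiating the
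relation $\nn\cdot\xi=0$ along $\overline\xi$ gives
$X\cdot\nn=-\mathrm{II}(\overline\xi,\xi)$. The divergence theorem finishes the
proof.
\end{proof}

\subsection{The trial state}

Let now $\Omega\subset\R^2$, and set
\[
 L_\pm=D_1\pm iD_2,\qquad F(w,v)=\ip{w,L_-v}-\ip{L_+w,v}.
\]
For $z=x_1+ix_2$ we have $\im(\overline z\nabla z)=2\A$. If $u$ is extremal,
Lemma~\ref{lem:multiples} therefore gives $Q[zu]=2+2\lambda'$ and
$Q(zu,v)=F(u,v)$. The inequality $Q[zu-v]\geq0$ becomes
\begin{equation}\label{eq:criterion}
 2+2\lambda'\geq2\re F(u,v)-Q[v]\qquad\text{for every }v\in H^1(\Omega).
\end{equation}
We state the next lemma for all admissible functions, since this is needed in
Section~\ref{sec:near}.

\begin{lemma}\label{lem:trial}
Let $\Omega\subset\R^2$ be smooth and convex, let $w$ be admissible, and put
$v=-L_+w$. Then
\[
 2\re F(w,v)-Q[v]\geq4q[w]-2\bigl(\norm{Hw}^2-\lambda q[w]\bigr).
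\]
\end{lemma}

\begin{proof}
We have $L_-L_+w=-(H+1)w$ and $\norm{L_+w}^2=q[w]+\norm w^2-J[w]$. Hence
\[
 F(w,v)=2q[w]+2\norm w^2-J[w].
\]
Since $Q\geq0$ and $\cC[w]\geq0$, the parallelogram law and
Lemma~\ref{lem:bochner} give
\begin{align*}
 Q[v]&\leq Q[L_+w]+Q[L_-w]=2Q[D_1w]+2Q[D_2w]\\
 &\leq2\bigl(\norm{Hw}^2-\lambda q[w]\bigr)+4\norm w^2-2J[w].
\end{align*}
The terms containing $J[w]$ and $\norm w^2$ cancel in $2F(w,v)-Q[v]$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:high}]
Suppose first that $\Omega$ is smooth, and take $b=1$. For $w=u$ extremal,
\eqref{eq:criterion} and Lemma~\ref{lem:trial} give $2+2\lambda'\geq4\lambda$.
By~\eqref{eq:scaling}, this proves~\eqref{eq:high} for all $b$.

Inequality~\eqref{eq:high} holds for all $b$ if and only if $(\lambda(b)-b)/b^2$
is nondecreasing, and this property is preserved under pointwise limits. For a
general convex $\Omega$, choose smooth convex domains $\Omega_k\supset\Omega$
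converging to $\Omega$ in the Hausdorff distance. It remains to check that
$\lambda(\Omega_k,b)\to\lambda(\Omega,b)$. An $H^1(\R^2)$ extension of a ground
state on $\Omega$, used as a trial state, gives
$\limsup\lambda(\Omega_k,b)\leq\lambda(\Omega,b)$. The $\Omega_k$ satisfy a
uniform cone condition, so their normalized ground states are bounded in $L^4$ by
the Sobolev inequality. Their mass in $\Omega_k\setminus\Omega$ thus tends to
zero, and restricting them to $\Omega$ gives
$\liminf\lambda(\Omega_k,b)\geq\lambda(\Omega,b)$.
\end{proof}

\section{Convex domains with small normalized energy}\label{sec:low}

In this section $\Omega\subset\R^2$ is bounded and convex, $b=1$, and $u$ is
extremal. Let $T$ be the torsion function, so that $-\Delta T=1$ in $\Omega$ and
$T=0$ on $\partial\Omega$. It is Lipschitz because $\Omega$ is convex. Since
$\curl\nabla^\perp T=1$, the field $\A-\nabla^\perp T$ is the gradient of a
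Lipschitz function. By Lemma~\ref{lem:multiples} and~\eqref{eq:current-lower},
\begin{equation}\label{eq:torsion}
 \lambda'=2\int_\Omega\nabla^\perp T\cdot\jj_u\dd x
 \geq2\int_\Omega T\abs u^2\dd x-2\int_\Omega T\abs{Du}^2\dd x .
\end{equation}
We shall show that the two integrals on the right are, respectively, at least of
order $\lambda$ and at most of order $\lambda^2$.

\subsection{Three geometric estimates}

The distance $\delta$ to the boundary is concave on $\overline\Omega$. For
$r,L>0$ and $x\in\overline\Omega$, put
\[
 K_r=\{y\in\Omega\colon\delta(y)\geq r\},\qquad
 m(x,L)=\max\{\delta(y)\colon y\in\overline\Omega,\ \abs{y-x}\leq L\}.
\]
The convex set $\Omega\cap B(x,L)$ has inradius at most $m(x,L)$. By Blaschke's
theorem~\cite{Bla}, the width of a planar convex set is at most three times its
inradius. Hence, in suitably rotated coordinates $y$ centred at $x$,
\begin{equation}\label{eq:strip}
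 \abs{y_2}\leq3m(x,L)\qquad\text{on }\Omega\cap B(x,L).
\end{equation}

\begin{lemma}\label{lem:upper}
For all $x\in\overline\Omega$ and $L>0$, one has
$\lambda\leq16L^{-2}+144\,m(x,L)^2$.
\end{lemma}

\begin{proof}
Use the gauge $(-y_2,0)$ and the trial state $(1-\abs y/L)_+$.
By~\eqref{eq:strip}, its energy is at most
$(L^{-2}+9m(x,L)^2)\abs{\Omega\cap B(x,L)}$. Its squared norm is at least
$\frac14\abs{\Omega\cap B(x,L/2)}$, which by convexity is at least
$\frac1{16}\abs{\Omega\cap B(x,L)}$.
\end{proof}

\begin{lemma}\label{lem:hardy}
For $0<r\leq1$ and $v\in H^1(\Omega)$, one has
$r\norm v_{L^2(K_r)}\leq3\norm{Dv}$. In particular, $\lambda>0$.
\end{lemma}

\begin{proof}
The function $\phi=\min\{\delta,r\}^2$ satisfies $\phi\leq1$ and
$\abs{\nabla\phi}\leq2\sqrt\phi$. With $a=\norm{\sqrt\phi\,v}$,
inequality~\eqref{eq:current-lower} gives $a^2-\norm{Dv}^2\leq2a\norm{Dv}$. Thus
$a\leq(1+\sqrt2)\norm{Dv}$.
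\end{proof}

\begin{lemma}\label{lem:poincare}
Suppose that $K_r\neq\emptyset$, and that $v\in H^1(\Omega)$ vanishes at the
points whose distance to $K_r$ exceeds $L$. Then
\[
 \norm v\leq2\norm v_{L^2(K_{r/2})}+L\norm{Dv}.
\]
\end{lemma}

\begin{proof}
Let $p$ be the nearest-point projection onto the convex set $K_r$, and put
$\Phi_s(x)=(1-s)x+sp(x)$ for $0\leq s\leq1/2$. Since
$(p(x)-p(y))\cdot(x-y)\geq0$, we have
$\abs{\Phi_s(x)-\Phi_s(y)}\geq\frac12\abs{x-y}$. Consequently
$\norm{g\circ\Phi_s}\leq2\norm g_{L^2(\Phi_s(\Omega))}$ for every $g$. Moreover
$\Phi_s(\Omega)\subset\Omega$, and $\Phi_{1/2}(\Omega)\subset K_{r/2}$ by the
concavity of $\delta$. For smooth $g$ and $x$ in
$N=\{x\in\Omega\colon\abs{x-p(x)}\leq L\}$,
\[
 \abs{g(x)}\leq\abs{g(\Phi_{1/2}(x))}+L\int_0^{1/2}\abs{\nabla g(\Phi_s(x))}\dd s.
\]
Hence $\norm g_{L^2(N)}\leq2\norm g_{L^2(K_{r/2})}+L\norm{\nabla g}$, and this
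extends to $H^1(\Omega)$ by density. Take $g=\abs v$ and use the diamagnetic
inequality $\abs{\nabla\abs v}\leq\abs{Dv}$.
\end{proof}

\subsection{The two torsion integrals}

\begin{proof}[Proof of~\eqref{eq:low}]
\emph{Step 1: the first integral.} By Lemma~\ref{lem:upper},
$m(x,6\lambda^{-1/2})\geq\sqrt\lambda/17$ for every $x\in\Omega$. Move from $x$
one twelfth of the way towards a point where this maximum is attained. By the
concavity of $\delta$, this shows that $x$ is within distance
$\frac12\lambda^{-1/2}$ of $K_r$, where $r=\sqrt\lambda/204$.
Lemma~\ref{lem:poincare} now gives $1\leq2\norm u_{L^2(K_{r/2})}+\frac12$.
Comparison with inscribed disks gives $T\geq\delta^2/4$, and therefore
\begin{equation}\label{eq:first-integral}
 \int_\Omega T\abs u^2\dd x\geq\frac{r^2}{256}=\frac\lambda{256\cdot204^2}.
\end{equation}

\emph{Step 2: a slowly varying majorant of $T$.} Put $\eta=200\lambda$ and
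$\ell_0=50\sqrt\lambda$. We assume that $\lambda$ is so small that $\eta\leq1/12$
and $\ell_0\leq1$. The function
\[
 \ell(x)=\max_{y\in\overline\Omega}\bigl(\delta(y)-\eta\abs{x-y}\bigr)
\]
is positive on $\Omega$, and $\abs{\nabla\ell}\leq\eta$. Fix $x\in\Omega$ and let
$L=\ell(x)/\eta$, so that $m(x,L)\leq2\ell(x)$. In the coordinates
of~\eqref{eq:strip}, the points of $\Omega$ with $\abs y\leq L$ satisfy
$\abs{y_2}\leq6\ell(x)$. By convexity, the other points of $\Omega$ satisfy
$\abs{y_2}\leq6\eta\abs y$. Thus
\[
 P(y)=36\ell(x)^2+36\eta^2\abs y^2-y_2^2
\]
is nonnegative on $\Omega$, and $-\Delta P=2-144\eta^2\geq1$. The maximum
principle gives $T\leq P$, and in particular
\begin{equation}\label{eq:T-ell}
 T(x)\leq36\ell(x)^2 .
\end{equation}

\emph{Step 3: the second integral.} If $\ell(x)>\ell_0$, there is a point $y$
with $\delta(y)>\ell_0+\eta\abs{x-y}$. By concavity, the point of the segment
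$[x,y]$ at distance $\min\{\abs{x-y},\ell_0/\eta\}$ from $x$ belongs to
$K_{\ell_0}$. So either $v=(\ell-\ell_0)_+u$ is zero, or
Lemma~\ref{lem:poincare} applies to it with $r=\ell_0$ and $L=\ell_0/\eta$. In
both cases, using Lemma~\ref{lem:hardy},
\[
 \norm v\leq\Bigl(\frac{12}{\ell_0}+\frac{\ell_0}\eta\Bigr)\norm{Dv}
 \leq\frac{\norm{Dv}}{2\sqrt\lambda}.
\]
On the other hand, \eqref{eq:huhu} gives
$\norm{Dv}^2\leq\lambda\norm v^2+\eta^2$. Hence $3\lambda\norm v^2\leq\eta^2$, and
$\norm{\ell u}\leq\ell_0+\norm v\leq C\sqrt\lambda$. Applying~\eqref{eq:huhu} with
$h=\ell$, we get
\[
 \norm{\ell Du}\leq\norm{D(\ell u)}+\eta
 \leq\bigl(\lambda\norm{\ell u}^2+\eta^2\bigr)^{1/2}+\eta\leq C\lambda .
\]
By~\eqref{eq:T-ell}, $\int T\abs{Du}^2\leq C\lambda^2$. Together
with~\eqref{eq:torsion} and~\eqref{eq:first-integral}, this gives absolute
constants $c_0,c_1>0$ such that $\lambda'\geq c_1\lambda$ when $\lambda\leq c_0$.
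By~\eqref{eq:scaling}, the proof of Theorem~\ref{thm:convex} is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corner}]
The domain $\sqrt b\,\Omega$ lies in a sector of opening $\alpha$ whose vertex $x$
is on its boundary, so $m(x,L)\leq\alpha L/2$. Lemma~\ref{lem:upper} with
$L^2=2/(3\alpha)$ gives $\lambda(b)/b\leq48\alpha\leq c_0$, and~\eqref{eq:low}
applies.
\end{proof}

\section{The disk and the ball}\label{sec:round}

We write $(r,\theta)$ for the polar coordinates of $(x_1,x_2)$.

\subsection{An uncertainty inequality}

No boundary condition is imposed at $r=R$ in the following lemma, and the
constant does not depend on $R$.

\begin{lemma}\label{lem:uncertainty}
Let $n\geq1$ and $M_n=(n^2+\frac{81}{80}n)^{1/2}$. For all $R,\gamma>0$ and all
$f\in C^1([0,R])$ with $f(0)=0$,
\begin{equation}\label{eq:uncertainty}
 \int_0^R\Bigl(\abs{f'}^2+\frac{n^2}{r^2}\abs f^2+\gamma^2r^2\abs f^2\Bigr)r\dd r
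 \geq2\gamma M_n\int_0^R\abs f^2r\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau\in(0,1)$ solve $n(1-\tau)^2=2\tau$. Then $\tau\geq2-\sqrt3>1/4$. Since
$R$ is arbitrary, a dilation reduces the proof to one value of $\gamma$, and we
choose
\[
 \gamma^2=\frac{2n^2}{\tau(1+\tau)}>n^2 .
\]
Put $Y(s)=n(1-s)^2/(1-\tau s)$ for $0\leq s\leq1$, and $Y(s)=0$ for $s\geq1$. We
claim that
\begin{equation}\label{eq:riccati}
 (1-s)(n^2-\gamma^2s)-Y(s)^2-2sY'(s)\geq0\qquad(s\geq0).
\end{equation}
This is clear for $s\geq1$. For $s<1$, multiply the left-hand side by
$(1-\tau s)^2/(n^2(1-s))$ and use $2/n=(1-\tau)^2/\tau$. The result is
\[
 \Bigl(1-\frac{2s}{\tau(1+\tau)}\Bigr)(1-\tau s)^2-(1-s)^3
 +\frac{(1-\tau)^2}\tau\,s\,(2-\tau-\tau s)
 =\frac{1-\tau}{1+\tau}\,s\,(s-\tau)^2,
\]
as one sees by comparing coefficients. This proves~\eqref{eq:riccati}.

Write $s=r^2$. Expanding $\int_0^R\abs{f'-Y(s)f/r}^2r\dd r\geq0$, integrating by
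parts, and using $Y\geq0$ and~\eqref{eq:riccati}, we obtain
\begin{align*}
 \int_0^R\abs{f'}^2r\dd r
 &\geq Y(R^2)\abs{f(R)}^2-\int_0^R\bigl(Y^2+2sY'\bigr)\abs f^2\frac{\dd r}r\\
 &\geq\int_0^R\Bigl(\gamma^2+n^2-\frac{n^2}{r^2}-\gamma^2r^2\Bigr)\abs f^2r\dd r .
\end{align*}
It remains to observe that $\gamma^2+n^2\geq2\gamma M_n$, because
\[
 \Bigl(\frac{\gamma^2+n^2}{2\gamma}\Bigr)^2-n^2
 =\frac{n^2(1-\tau)^2(2+\tau)^2}{8\tau(1+\tau)}
 =n\Bigl(1+\frac{\tau^2}{4(1+\tau)}\Bigr)\geq\frac{81}{80}n .\qedhere
\]
\end{proof}

Let $\Omega$ be a disk or a ball centred at the origin, and let $b=1$. The forms
$q_b$ and $\partial_bq_b$ are invariant under rotations in $\theta$. We can
therefore choose an extremal ground state of the form $u=fe^{-in\theta}$, with $n$
an integer and $f$ independent of $\theta$. Set
\[
 \lambda_\perp=\norm{D_1u}^2+\norm{D_2u}^2\leq\lambda .
\]

\begin{lemma}\label{lem:half}
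If $\lambda'\leq0$, then $2\lambda\geq2\lambda_\perp\geq81/80$.
\end{lemma}

\begin{proof}
With $\mu=\norm{ru}^2$ and $E=\norm{\partial_1u}^2+\norm{\partial_2u}^2$, we have
\[
 \lambda'=\frac\mu2-n,\qquad\lambda_\perp=E+\frac\mu4-n .
\]
Thus $0<\mu\leq2n$, and $n\geq1$. Lemma~\ref{lem:uncertainty}, applied on each
horizontal slice in the case of the ball, gives $E+\gamma^2\mu\geq2\gamma M_n$ for
all $\gamma>0$. Hence $E\mu\geq M_n^2$, and
\[
 \mu\lambda_\perp\geq\Bigl(\frac\mu2-n\Bigr)^2+\frac{81}{80}n
 \geq\frac{81}{80}\cdot\frac\mu2 .\qedhere
\]
\end{proof}

For the disk, the conclusion of Lemma~\ref{lem:half} and~\eqref{eq:high} would
give $\lambda'\geq1/80$. So $\lambda'\leq0$ is impossible, and
\begin{equation}\label{eq:disk}
 \lambda'(\D,b)>0\qquad\text{for every }b>0 .
\end{equation}
This recovers Theorem~\ref{thm:LS}.

\subsection{The ball}

In three dimensions the vertical derivative produces an additional boundary term.
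We compensate for it with the curvature term $\cC$, which was discarded in
Section~\ref{sec:high}.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By~\eqref{eq:scaling}, we may take $b=1$ and let $\Omega$ be the ball of radius
$R$ centred at the origin. Let $u$ be as above, and suppose that $\lambda'\leq0$.
A constant trial state gives $\lambda\leq R^2/10$, so $R^2>5$ by
Lemma~\ref{lem:half}. Put
\[
 t=\frac1{\sqrt2R}<\frac13,\qquad
 \sigma=\frac1{2R}\int_{\partial\Omega}\abs u^2\dd S,\qquad
 \cC=\cC[u]=\frac1R\int_{\partial\Omega}\abs{Du}^2\dd S,\qquad J=J[u].
\]

\emph{Step 1: boundary estimates.} By~\eqref{eq:curl} and the divergence theorem,
\begin{equation}\label{eq:J-bound}
 J\leq\int_{\partial\Omega}\abs u\abs{Du}\dd S
 \leq\frac{\sqrt{\sigma\cC}}t\leq\frac{\sigma+\cC}{2t}.
\end{equation}
Next, $D(x\cdot Du)=Du+(x\cdot D)Du-2i\A u$. The real part of the equation
$Q(u,x\cdot Du)=0$ therefore reads
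\[
 \lambda-\lambda'
 +\frac12\int_\Omega x\cdot\nabla\bigl(\abs{Du}^2-\lambda\abs u^2\bigr)\dd x=0 .
\]
Integrating by parts and using $Q[u]=0$, we get
$\lambda'=\lambda+R^2(\cC/2-\lambda\sigma)$. This Rellich identity is the analogue
of~\cite[Lemma~3.1]{LS}. Since $2\lambda\geq1$ and $\lambda'\leq0$, it implies
\begin{equation}\label{eq:sigma-bound}
 \sigma=\frac\cC{2\lambda}+2t^2\Bigl(1-\frac{\lambda'}\lambda\Bigr)
 \leq\cC+2t^2(1-2\lambda').
\end{equation}

\emph{Step 2: matrix elements.} Lemma~\ref{lem:bochner} and~\eqref{eq:huv} give
\begin{gather*}
 \sum_{k=1}^3Q[D_ku]=2-J-\cC,\qquad\sum_{k=1}^3Q(x_ku,D_ku)=-2\lambda,\\
 Q(x_1u,D_2u)-Q(x_2u,D_1u)=i(2-J),
\end{gather*}
and, after an integration by parts,
\[
 \re Q(x_3u,D_3u)=-2\norm{D_3u}^2-Z,\qquad
 Z=-\frac1{2R}\int_{\partial\Omega}x_3\,\partial_3\abs u^2\dd S .
\]
In particular, $\re\sum_{k=1}^2Q(x_ku,D_ku)=-2\lambda_\perp+Z$. The gradient of
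$\abs u^2$ is tangential on the sphere, and the Laplace--Beltrami operator of the
sphere maps $x_3^2$ to $2-6x_3^2/R^2$. Integration by parts on the sphere thus
gives
\begin{equation}\label{eq:Z-bound}
 Z=\frac1{2R}\int_{\partial\Omega}\Bigl(1-\frac{3x_3^2}{R^2}\Bigr)\abs u^2\dd S
 \leq\sigma .
\end{equation}

\emph{Step 3: the trial states.} Let $\alpha=(1+3t^2)/2$ and $\beta=(1-t)/2$, and
consider
\[
 v_1=D_1u+(\beta x_1+i\alpha x_2)u,\qquad
 v_2=D_2u+(\beta x_2-i\alpha x_1)u,\qquad
 v_3=D_3u+tx_3u .
\]
By~\eqref{eq:huhu}, the three multiples of $u$ that occur here have $Q$-values
$\alpha^2+\beta^2+2\alpha\beta\lambda'$ (twice) and $t^2$. We expand
$\sum_kQ[v_k]\geq0$ using Step~2, and drop the term $-4t\norm{D_3u}^2$. This gives
\[
 0\leq(1-2\alpha)(2-J)-\cC-2\beta(2\lambda_\perp-Z)-2tZ
 +2\alpha^2+2\beta^2+t^2+4\alpha\beta\lambda',
\]
that is,
\[
 (1+3t^2)(1-t)\lambda'\geq(1-t)(2\lambda_\perp-1)
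 +\bigl[\cC-(1-3t)Z-3t^2J\bigr]+\tfrac32t^2-\tfrac92t^4 .
\]
By~\eqref{eq:Z-bound}, \eqref{eq:J-bound} and~\eqref{eq:sigma-bound}, the
expression in square brackets is at least
\[
 \bigl(1-\tfrac32t\bigr)(\cC-\sigma)\geq-(2t^2-3t^3)(1-2\lambda').
\]
Finally, $2\lambda_\perp-1\geq1/80$ by Lemma~\ref{lem:half}, and
$0<t(1-3t)\leq1/12$. We arrive at
\[
 (1-t-t^2+3t^3)\lambda'\geq\frac{1-t}{80}-\frac{t^2(1-3t)^2}2
 \geq\frac1{120}-\frac1{288}>0 .
\]
The coefficient of $\lambda'$ is positive for $0<t<1/3$, so this contradicts
$\lambda'\leq0$.
\end{proof}

\section{Nearly circular domains}\label{sec:near}

We deduce Theorem~\ref{thm:main} from a statement about rough metrics on the
disk. Let $G$ be a measurable field of real symmetric $2\times2$ matrices on $\D$,
with $\abs{G-I}\leq\eps\leq1/2$ in operator norm. Let $\Lambda(b)$ be the lowest
eigenvalue of the form
\[
 q_b^G[u]=\int_\D\overline{Du}\cdot G\,Du\dd x,\qquad u\in H^1(\D),
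\]
in $L^2(\D)$.

\begin{theorem}\label{thm:metric}
There are $\eps_1,c>0$ such that, if $\eps\leq\eps_1$, then
$\Lambda'(b)\geq c\min\{1,b\}$ for every $b>0$.
\end{theorem}

In the proof, $q_b$, $Q$, $H$ and $\lambda$ refer to the unperturbed disk. As
in~\eqref{eq:FH}, there is a normalized ground state $u$ of $q_b^G$ with
\begin{equation}\label{eq:FH-G}
 \Lambda'(b)=2\int_\D\A\cdot G\,\jj_u\dd x .
\end{equation}
Since $(1-\eps)q_b\leq q_b^G\leq(1+\eps)q_b$, we have
\begin{equation}\label{eq:compare}
 \abs{\Lambda(b)-\lambda(b)}\leq\eps\lambda(b),\qquad
 q_b[u]\leq(1+4\eps)\lambda(b).
\end{equation}
We treat three ranges of $b$ separately.

\subsection{Large magnetic field}

By~\eqref{eq:de-gennes}, there is $b_2>1$ such that $0.55\leq\lambda(b)/b\leq1$
for $b\geq b_2$. For such $b$ we rescale to field $1$ on the disk of radius
$\sqrt b$. This does not change $\Lambda'$, and now $0.55\leq\lambda\leq1$. None
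of the constants below depends on the radius. We write
$\norm v_1^2=q[v]+\norm v^2$.

Let $w$ be the spectral projection of $u$ corresponding to the eigenvalues of $H$
in $[\lambda,\lambda+1]$. It is admissible. By~\eqref{eq:compare},
$Q[w]+Q[u-w]=Q[u]\leq4\eps$, and $\norm{u-w}^2\leq Q[u-w]$. Hence
\[
 \norm{u-w}_1^2\leq12\eps,\qquad q[w]\geq\lambda-4\eps,\qquad
 \norm{Hw}^2-\lambda q[w]\leq(\lambda+1)Q[w]\leq8\eps .
\]
Put $v=-L_+w$. Since $\abs{J[w]}\leq\norm w_1^2$, Lemma~\ref{lem:bochner} gives
$\norm v_1\leq C$. Also $\abs{F(u-w,v)}\leq C\norm{u-w}_1\norm v_1$. It follows
from Lemma~\ref{lem:trial} that
\begin{equation}\label{eq:robust}
 2\re F(u,v)-Q[v]\geq4\lambda-C\sqrt\eps .
\end{equation}

The form $Q^G=q^G-\Lambda\norm\cdot^2$ is nonnegative. The proof of
Lemma~\ref{lem:multiples} applies to it, with $G$ inserted in each scalar product
of vectors. Together with~\eqref{eq:FH-G} and~\eqref{eq:compare}, this gives
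\[
 \abs{Q^G[zu]-2-2\Lambda'}+\abs{Q^G(zu,v)-F(u,v)}+\abs{Q^G[v]-Q[v]}\leq C\eps .
\]
Only $\nabla z$ enters these errors, and not $z$ itself, which is why they are
uniform in the radius. From $Q^G[zu-v]\geq0$ and~\eqref{eq:robust} we conclude
that
\[
 \Lambda'\geq2\lambda-1-C\sqrt\eps\geq\frac1{10}-C\sqrt\eps .
\]
Thus $\Lambda'(b)\geq1/20$ for all $b\geq b_2$, provided that $\eps$ is small.

\subsection{Small magnetic field}

We return to the unit disk. A constant trial state gives $\lambda(b)\leq b^2/8$,
so $\norm{Du}\leq b$ by~\eqref{eq:compare}. The diamagnetic and Poincar\'e
inequalities then give $\norm{\abs u-\pi^{-1/2}}\leq Cb$. We have
$\A=\nabla^\perp T$ with $T=(1-r^2)/4$, and the mean value of $T$ is $1/8$.
By~\eqref{eq:FH-G} and~\eqref{eq:current-lower},
\[
 \Lambda'(b)\geq2\int_\D T\bigl(b\abs u^2-\abs{Du}^2\bigr)\dd x-\eps b
 \geq\frac b4-Cb^2-\eps b .
\]
Hence there is $b_1\in(0,1)$ such that $\Lambda'(b)\geq b/8$ whenever
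$0<b\leq b_1$ and $\eps\leq1/16$.

\subsection{Intermediate magnetic field}

We claim that, for small $\eps$, the derivative $\Lambda'$ has a positive lower
bound on $[b_1,b_2]$ that does not depend on $G$. Otherwise there are matrix
fields $G_k\to I$ in $L^\infty$ and field strengths $\beta_k\to b\in[b_1,b_2]$
such that the corresponding eigenvalues satisfy
$\limsup\Lambda_k'(\beta_k)\leq0$. The states $u_k$ in~\eqref{eq:FH-G} are bounded
in $H^1(\D)$. Along a subsequence they converge, weakly in $H^1$ and strongly in
$L^2$, to a normalized function $u$. By~\eqref{eq:compare} and lower
semicontinuity, $u$ is a ground state of $q_b$. Passing to the limit
in~\eqref{eq:FH-G} gives $2\int\A\cdot\jj_u\leq0$. By~\eqref{eq:FH}, this
contradicts~\eqref{eq:disk}. Theorem~\ref{thm:metric} is proved.

\subsection{Proof of Theorem~\ref{thm:main}}

The statement is invariant under dilations, so we may assume that
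$\abs\Omega=\pi$. Then $R$ takes the value $1$, and $\abs{\log R}\leq\pi\eps_0$. We
use the map $\Phi\colon\Omega\to\D$ of Laugesen and Siudeja~\cite{LaSi}, given in
polar coordinates by
\[
 \Phi(r,\theta)=\Bigl(\frac r{R(\theta)},\int_0^\theta R(s)^2\dd s\Bigr).
\]
It is bi-Lipschitz, and it preserves both the area and the one-form
$\A\cdot\dd x=\frac12r^2\dd\theta$. In the orthonormal polar frames,
\[
 d\Phi=\begin{pmatrix}1/R&-R'/R^2\\0&R\end{pmatrix}.
\]
The map $u\mapsto u\circ\Phi$ is therefore unitary from $L^2(\D)$ onto
$L^2(\Omega)$. For every $b$ it carries $q_b^G$ to the magnetic form on $\Omega$,
where $G=(d\Phi\,d\Phi^{T})\circ\Phi^{-1}$. This matrix field does not depend on
$b$, and $\abs{G-I}\leq C\eps_0$ for $\eps_0\leq1$. If $\eps_0$ is small enough,
Theorem~\ref{thm:metric} gives the conclusion.\qed

\end{document}
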